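# A sharp slope threshold for chaotic attractors of internal wave rays in 3D stadiums

Claude

*Autonomous unpublished manuscript*

Internal wave (IW) rays keep their inclination when they reflect, so sloping walls focus them. Simulations by Bratspiess, Maas and Heifetz indicated that chaos in a stadium-shaped basin is a transient, after which nearly every ray settles on a periodic attractor in a cross-section of the channel. Here we prove this convergence for an explicit range of basins and show that it fails in general. For short channels whose cross-section carries a simple attractor, there is a sharp threshold at the wall angle $3\pi/8$. Below it, almost all nearly radial rays at the attractor's depth are trapped. Above it, an open set of rays is focused forever, is never trapped, and has a positive Lyapunov exponent: the wave attractor itself is chaotic. We also prove chaotic scattering for steep walls and obtain the self-similarity factor of the scattering function in closed form.

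*Introduction.*— A ray reflecting specularly in a planar stadium is chaotic for almost every launch [1,2]. Such reflections preserve phase-space volume, so there are no attractors. When rays can escape, as in scattering from discs, the chaos becomes a transient that leaves a fractal imprint on the exit data [3].

IWs in a uniformly stratified fluid behave differently. Their pressure obeys the Poincaré equation $p_{xx}+p_{yy}-\gamma^2p_{zz}=0$, and the frequency fixes the inclination of their rays. In a vertical plane, sloping walls focus rays onto periodic wave attractors [4–6]. In a straight channel they also turn rays into a cross-section [7,8], and in an elliptic cone they select a single closed path [9]. Whispering gallery modes evade trapping but do not attract [10]. To our knowledge, no IW attractor found so far is chaotic, although chaotic attractors occur in planar billiards with a prescribed contracting reflection law [11–13].

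Bratspiess, Maas and Heifetz [14] brought the two settings together in a stadium of surface width $w$, stretched depth $\tau$, channel length $l$ and wall angle $\pi/4<\mu<\pi/2$. They found numerically that nearly all rays end in a cross-section $y=y_\infty$. The dependence of $y_\infty$ on the launching angle was chaotic for steep walls and self-similar for mild ones, with a scaling factor $\delta_\infty(\mu)$. We ask whether the chaos must always die out. Theorem 2 shows that it need not, and Theorems 1, 3 and 4 establish the three observed behaviors.

*Ray mapping.*— We use stretched coordinates, in which rays have unit inclination, and put
$$u=\cot\mu,\qquad \lambda=\frac{1-u}{1+u}=\tan\Big(\mu-\frac\pi4\Big).$$
At depth $h$ the basin consists of the points within $R=w/2-uh$ of the segment $S=\{x=0,\ |y|\le l/2\}$. Thus $R$ ranges from $R_-=w/2-u\tau>0$ to $R_+=w/2$. The two half-cones, or *caps*, join the straight walls at the *seams* $y=\pm l/2$.

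Take the horizontal path length $t$ as time. Seen from above, a ray is a particle of unit speed in a planar stadium whose radius shrinks at speed $u$ during the descents $2j\tau<t<(2j+1)\tau$ and grows during the ascents. This is the unfolding of [9], and a planar version of a cavity with moving mirrors [15].

A *hit* is a reflection from the side wall. If the outward normal has azimuth $\beta$, write the incoming and outgoing azimuths as $\beta+\theta$ and $\beta+\pi-\theta'$. A hit during descent is *focusing*, and the reflection law (eq. 2 of [14]) becomes
$$\tan\frac{\theta'}2=\lambda\tan\frac\theta2,\qquad \cos\theta>-u,\quad \cos\theta'>u .\tag{1}$$
It follows that
$$\frac{\sin\theta}{\sin\theta'}=\frac{1+u\cos\theta}{1-u\cos\theta'}=\frac{d\theta}{d\theta'}=a,\qquad a=\frac{1+u^2+2u\cos\theta}{1-u^2}>1 .\tag{2}$$
The hit multiplies the wavenumber by $a$. For hits during ascent, $u$ is replaced by $-u$ and $a<1$.

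Consider successive focusing hits. Let $(0,\eta_n)$ be the point of $S$ nearest to hit $n$, and put $\psi_n=\beta_n-n\pi$ and $\zeta_n=(-1)^n\eta_n$. On a cap $\zeta_n=\frac l2\operatorname{sgn}\sin\psi_n$, while on a straight wall $\sin\psi_n=0$ and $|\zeta_n|\le l/2$. The next flight has length $L_n$ and azimuth $\phi_n+(n+1)\pi$, where
$$\phi_n=\psi_n-\theta_n'=\psi_{n+1}+\theta_{n+1}.\tag{3}$$
With $F_n=\zeta_n+\zeta_{n+1}$, resolving the flight along and across its direction gives
$$L_n=R_n\cos\theta_n'+R_{n+1}\cos\theta_{n+1}+F_n\sin\phi_n,\tag{4a}$$
$$R_{n+1}\sin\theta_{n+1}=R_n\sin\theta'_n+F_n\cos\phi_n .\tag{4b}$$
If the hits are $m$ descents apart, then also $L_n=2m\tau+(R_n-R_{n+1})/u$. Hence $Z_n=R_n(1/u+e^{i\theta_n})$ satisfies
$$Z_{n+1}=Z_n/a_n+2m\tau+iF_ne^{i\phi_n},\qquad |F_n|\le l .\tag{5}$$

We discard the null set of rays that graze the wall or meet a rim. Hits cannot accumulate. Within one descent or ascent, a straight wall is not hit twice in succession, and successive hits on one cap change $R$ by a constant factor, by (5) with $m=0$. A run of very short flights keeps its sense along the wall, so it crosses a seam at most once.

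Suppose that, for an integer $m\ge1$,
$$R_-<\rho<R_+,\qquad \rho=m\tau .\tag{6}$$
Every cross-section of the channel then contains the *simple attractor* $\theta=0$, $R=\rho$. A ray is *trapped* if it converges to one of these closed rays. The plane $x=0$ contains the *axial orbit*, $R=\rho-l/2$, whenever this radius exceeds $R_-$.

We also need the linearized mapping. Let a hit move by $\delta s$ along the isobath and by $\delta t$ in time, and let $\mathbf v$ be the horizontal ray direction. Just before the hit,
$$\mathbf v\cdot\delta\mathbf x-\delta t=\sin\theta\,\delta s-(1+u\cos\theta)\,\delta t .$$
This quantity is constant in flight and, by (2), is divided by $a$ at the hit. (It is the contact form of light-like billiards [16].) Variations for which it vanishes are *wavefront* variations. For these, the displacement across the ray is $W=D\,\delta s/R$ before the hit and $-W$ after it, where
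$$D=R\,\frac{u+\cos\theta}{1+u\cos\theta}.$$
With $J_n=\delta\phi_n$ we obtain
$$W_{n+1}=L_nJ_n-W_n,\qquad J_{n-1}+a_nJ_n=(1+a_n)\,\delta\beta_n ,$$
where $\delta\beta_n=W_n/D_n$ on a cap and $\delta\beta_n=0$ on a straight wall. This map has determinant $1/a_n$, so each hit multiplies the volume $dx\,dy\,d\phi$ by $a^{-2}$.

Put $V_n=W_n-D_nJ_{n-1}$ and $E_n=L_n-D_n-D_{n+1}$. On a cap,
$$J_n=J_{n-1}+(1+a_n^{-1})V_n/D_n,\qquad V_{n+1}=V_n/a_n+E_nJ_n,\tag{7a}$$
and on a straight wall,
$$J_n=-J_{n-1}/a_n,\qquad V_{n+1}=-V_n-(1+a_n^{-1})D_nJ_{n-1}+E_nJ_n .\tag{7b}$$
On the axial orbit $E=l$, and (7a) has determinant $\lambda$ and trace greater than $1+\lambda$. This orbit is therefore unstable. By the stable manifold theorem, the rays converging to it form a null set.

Finally, consider rays close to a simple attractor. Let $p_n$ be the $y$-component of $\mathbf v$ on flight $n$, so that $y_{n+1}-y_n=L_np_n$. The normal has $y$-component $g(y_n)/R_n$, where $g(y)=\operatorname{sgn}(y)\,(|y|-l/2)_+$ and $(s)_+=\max(s,0)$. Up to cubic terms, (1) gives $p_n=\lambda p_{n-1}-(1+\lambda)g(y_n)/R_n$. Hence
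$$y_{n+1}-y_n=\lambda(y_n-y_{n-1})-2(1+\lambda)\,g(y_n)+e_n .\tag{8}$$
The error $e_n$ is bounded by $|y_n-y_{n-1}|+|g(y_n)|$ times a factor of the order of $|R-\rho|$ and the squared angles. Equation (8) is a piecewise linear counterpart of the linearization in [9], and resembles the Lozi map [17].

*Results.*— We begin with a criterion for convergence. A ray that swings past the cross-channel direction rebounds, and the criterion requires each rebound to be smaller than the swing that caused it.

**Lemma.** *Assume (6). Suppose that eventually all hits of a ray are focusing and $m$ descents apart, and that for some $\Theta<\pi/2$ and $\kappa<1$:*

*(i) $|\theta_n|\le\Theta$, $\ |\theta_n'|\le\kappa|\theta_n|$ and $R_n|\sin\theta_n'|<l\cos\Theta$;*

*(ii) if $R_{n+1}|\sin\theta_{n+1}|\le R_n|\sin\theta_n'|$, then $|\theta_n'|+|\theta_{n+1}|+|\theta_{n+1}'|\le\kappa|\theta_n|$.*

*Then the ray either converges to the axial orbit or is trapped, with $y_n\to y_\infty$ geometrically.*

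*Proof.* Let $\alpha_n$ be the distance from $\phi_n$ to $\pi\mathbb Z$. Call hit $n$ *direct* if $\psi_n$ lies between $\phi_{n-1}$ and a nearest multiple of $\pi$, endpoints included. Hits on straight walls are direct. Equations (1), (3) and (4) are invariant under $(\psi,\phi,\theta,\zeta)\to-(\psi,\phi,\theta,\zeta)$ and under $(\psi,\phi,\zeta)\to(\psi+\pi,\phi+\pi,-\zeta)$. At a direct hit we may therefore assume
$$\psi_n,\theta_n\ge0,\qquad \alpha_{n-1}=\psi_n+\theta_n\le\pi/2 .$$
Then $\alpha_n=|\psi_n-\theta'_n|\le\alpha_{n-1}$. If $\alpha_n=\pi/2$, the ray lies in the plane $x=0$ and converges to the axial orbit by (5). Otherwise $\cos\phi_n>0$ and $|\psi_{n+1}|<\pi$, and there are four cases.

1. $\psi_{n+1}=0$. The hit is direct and $\alpha_{n+1}\le\kappa\alpha_n$.

2. $\psi_{n+1}>0$. Then $F_n\ge0$, so $\theta_{n+1}\ge0$ by (4b) and the hit is direct. Here $\phi_n>0$, so $\psi_n>0$ and $F_n=l$. Thus $\theta_{n+1}\ge(l/R_+)\cos\alpha_n$, and $\alpha_{n+1}\le\max(\alpha_n-\theta_{n+1},\,\kappa\alpha_n)$.

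3. $\psi_{n+1}<0$ and $\theta_{n+1}\le0$. The hit is direct. Here $\phi_n<0$, so already $\alpha_n\le\theta_n'\le\kappa\alpha_{n-1}$.

4. $\psi_{n+1}<0<\theta_{n+1}$. Then $F_n\le0$, so (ii) applies and
$$-\kappa\theta_n\le\phi_{n+1}=\psi_n-\theta_n'-\theta_{n+1}-\theta_{n+1}'<0 .$$
Thus $\alpha_{n+1}\le\kappa\alpha_{n-1}$. Hit $n+2$ is again direct. Indeed, $\psi_{n+2}>0$ would give $F_{n+1}=0$ and $\theta_{n+2}>0$, contradicting $\phi_{n+1}<0$. If $\psi_{n+2}<0$, then $F_{n+1}=-l$, and (i) gives $\theta_{n+2}<0$.

After the first direct hit, $\alpha$ stays bounded away from $\pi/2$. In every case it shrinks by a fixed factor within two hits, after which the next hit is direct. So $\alpha_n$ and $\theta_n$ decay geometrically. Since $|y_{n+1}-y_n|=L_n\sin\alpha_n$, the positions converge. The limit lies in $[-l/2,l/2]$ because $\sin\psi_n\to0$, and (4b) and (5) give $R_n\to\rho$.

Suppose instead that no hit is direct. Then all hits are on caps and have $\theta\ne0$. If $F_n\cos\phi_n$ had the sign of $\theta_{n+1}$, then with $|\phi_n|<\pi/2$ the angle $\psi_{n+1}$ would have that sign too, and the hit would be direct. So (4b) shows that the $\theta_n$ share one sign and that
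$$R_{n+1}|\sin\theta_{n+1}|+|F_n\cos\phi_n|=R_n|\sin\theta_n|/a_n .$$
Hence $\theta_n\to0$ geometrically and $\psi_n$ converges monotonically. Eventually $|F_n|=l$, so $\cos\phi_n\to0$. By (5) the ray converges to the axial orbit. ∎

For mild slopes the lemma applies to almost every ray in the basin.

**Theorem 1 (convergence).** *If $w\ge2\tau\tan\mu$, $\ w+l<2\tau(1+\cot\mu)$ and $l\le0.6\,\tau$, then almost every ray is trapped. This covers the basin $[w,\tau,l]=[2\sqrt2,1,0.6]$ of [14] for all $1<\tan\mu\le7/5$.*

*Proof.* The first two hypotheses read $uR_+\ge\tau$ and $2R_-+l<2\tau$. They imply (6) with $m=1$, and also
$$R_+<(1+u)\tau,\qquad u>0.618,\qquad R_-\ge(1-u^2)R_+ .$$
The rays without any focusing hit form a null set. Indeed, the flow over time $2\tau$ maps this set injectively into itself, and a fixed iterate strictly expands volume at each of its points.

Consider the last hit of a descent, at time $t_0\in(0,\tau)$ and radius $R=R_+-ut_0$. After a further time $T$, the squared distance from $(0,\eta)$ is
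$$R^2+T^2-2RT\cos\theta'<R^2+T^2-2uRT .\tag{9}$$
For $T=2\tau-t_0$ the right side is at most $R_+^2$. To see this, note that $R_+^2$ minus the right side is concave in $t_0$. It equals $4\tau(uR_+-\tau)\ge0$ at $t_0=0$ and $\tau(uR_++3uR_--\tau)>0$ at $t_0=\tau$. The distance from $S$ is convex along a line, so no hit occurs during the ascent. A hit occurs before $t=3\tau$, because $3\tau-t_0>R+R_-+l$.

For this next hit, (5) gives
$$|\operatorname{Im}Z|-u\operatorname{Re}Z\le\tau\Big[(1+u)\big(\sqrt{1+u^2}-1\big)+0.6\sqrt{1+u^2}-2u\Big]<0 ,$$
since the bracket is convex and negative at $u=0.618$ and $u=1$. The function $\sin\theta/(1+u\cos\theta)$ increases where $\cos\theta>-u$, so this means $|\theta|<\pi/2$. Then (1) gives $\cos\theta'-u>u(1-u^2)/2$.

The remaining duration of this descent is $T=(R-R_-)/u\le uR$. So $T(1-u^2)<2R(\cos\theta'-u)$, and the left side of (9) is less than $(R-uT)^2$. There is thus no second hit in this descent. By induction, there is exactly one hit per descent from now on, and none during ascents.

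By (5), $Z_n$ is a positive combination of points of the disc $|Z-2\tau|\le l$, plus a term tending to zero. So $\chi=\arg Z_n$ obeys $|\chi|\le\arcsin0.3+o(1)$. Since $u\sin(\theta-\chi)=\sin\chi$, eventually $|\theta_n|\le\Theta=50^\circ$.

In this range $a\ge3.5$, $\ |\theta'|\le1.07\lambda|\theta|\le0.26|\theta|$ and $|\theta|\le1.14|\sin\theta|$. From (2) and (4b), $\limsup R_n|\sin\theta_n'|\le l/2.5<l\cos\Theta$, which gives (i). Under the premise of (ii), the bound $R_n/R_{n+1}\le1/(1-u^2)$ gives
$$|\theta_{n+1}|\le\frac{1.14\times1.07}{(1+u)^2}\,|\theta_n|\le0.47|\theta_n| .$$
So (ii) holds with $\kappa=0.9$, and the lemma applies. ∎

For small angles the rebound factor in (ii) is $\lambda(2+\lambda)$. It reaches one at $\lambda=\sqrt2-1$, that is, at $\mu=3\pi/8$. Our main result is that trapping fails exactly beyond this angle. Let $\mathcal N$ be the set of focusing hits, at any azimuth, with $|Z-Z_*|<\delta$. Here $Z_*=\rho(1+u)/u$ is the value on the simple attractor, and $\delta$ is small and independent of $l$.

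**Theorem 2 (threshold).** *Fix $w,\tau,\mu$ satisfying (6), and let $l>0$ be sufficiently small.*

*(a) If $\mu<3\pi/8$, almost every ray with a hit in $\mathcal N$ is trapped.*

*(b) If $\mu>3\pi/8$, there is a nonempty open set $\mathcal U\subset\mathcal N$ whose rays approach a compact attractor of zero volume. Every ray from $\mathcal U$:*

- *visits both caps in any four successive hits, and so is never trapped;*
- *has only focusing hits, so that its wavenumber grows exponentially;*
- *has a Lyapunov exponent per hit of at least $c\,l^2$, with $c>0$ independent of $l$ and of the ray.*

*Moreover, each point of $\mathcal U$ lies on a wavefront whose rays have pairwise different itineraries of cap and straight-wall hits. The number of these itineraries grows exponentially with their length.*

*Proof of (a).* A ray leaving $\mathcal N$ crosses the basin almost radially, faster than the wall moves, so its next hit comes $m$ descents later. Since $1/a=\lambda+O(\theta^2)$, eq. (5) gives
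$$|Z_{n+1}-Z_*|\le(\lambda+O(\delta))\,|Z_n-Z_*|+l .$$
So $\mathcal N$ is forward invariant, and eventually $\theta_n$ and $R_n-\rho$ are $O(l)$. Condition (ii) then holds with $\kappa=\lambda(2+\lambda)+O(l)<1$. Condition (i) holds with $\Theta=O(l)$, because $\limsup R_n|\sin\theta_n'|\le l\,[\lambda/(1-\lambda)+O(l)]$ and $\lambda<1/2$. The lemma applies.

*Proof of (b).* Choose units with $\rho=1$, and put $\epsilon=l/2$ and $Y_n=y_n/\epsilon$. Constants $C$ are independent of $\epsilon$. While $Y$ stays bounded, the real part of (5) gives $R_{n+1}-1=\lambda(R_n-1)+O(\epsilon^2)$. A bound $|R_n-1|<K'\epsilon^2$ with large $K'$ therefore persists. The $Y_n$ then obey (8) with seams at $\pm1$ and error $O(\epsilon^2)$. Such a ray is specified by $(Y_{n-1},Y_n,R_n)$.

*Step 1: a segment of cycles.* Drop the error in (8), and put
$$A=\frac{\lambda^2+2\lambda-1}{1+\lambda^2},\qquad B=\frac{1+2\lambda-\lambda^2}{1+\lambda^2}.$$
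We have $0<A<B$ precisely when $\sqrt2-1<\lambda<1$. Substitution shows that
$$\bar Y_n=1+A,\ \ 1+B,\ \ -1-A,\ \ -1-B\qquad(n\equiv0,1,2,3\bmod4)$$
is then a solution. Seen from above it is a bow-tie.

Write $Y_n=\bar Y_n+(-1)^n\xi_n$ and $d_n=\xi_n-\xi_{n-1}$. While $|\xi|<B$, the odd hits stay on the caps, and (8) becomes
$$d_{n+1}=\lambda d_n-2(1+\lambda)k_n .$$
Here $k_n=(\xi_n-A)_+$ for $n\equiv2$, $\ k_n=-(-A-\xi_n)_+$ for $n\equiv0$, and $k_n=0$ for odd $n$. So $\Gamma=\{d=0,\ |\xi|\le A\}$ is a segment of four-cycles. Beyond either end, one hit slips onto a straight wall and pushes $\xi$ back.

*Step 2: an attracting region.* Start at a small distance $\delta_0$ from $\Gamma$. By symmetry we may assume that $\xi\ge0$ initially. As long as $-A<\xi<B$, only the kicks at $n\equiv2$ act. For such $n$, with $\Lambda=1+\lambda+\lambda^2+\lambda^3$,
$$\xi_{n+4}=\xi_n+\lambda\Lambda d_n-2(1+\lambda)\Lambda k_n,\qquad d_{n+4}=\lambda^4d_n-2(1+\lambda)\lambda^3k_n .$$
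Since $k_n\ge0$ and $2(1+\lambda)\Lambda>1$, we get
$$(d_{n+4})_+\le\lambda^4(d_n)_+,\qquad k_{n+4}\le4(d_n)_+ .$$
Hence both $|d|$ and the distance to $\Gamma$ after $j$ hits are at most $C(1+j)\lambda^j\delta_0$. The total change of $\xi$ is at most $C\delta_0$, so the condition $-A<\xi<B$ is never violated.

Thus a fixed number $4j_0$ of hits halves the distance to $\Gamma$. The recursion is Lipschitz, so restoring the error adds at most $C\epsilon^2$ over these hits. For large $K$, the open set
$$\mathcal U=\{\operatorname{dist}((\xi,d),\Gamma)<K\epsilon^2,\ \ |R-1|<K'\epsilon^2\},$$
taken at $n\equiv0$, therefore has its closure mapped into $\mathcal U$ by $4j_0$ hits. The attractor is the intersection of the successive images of this closure. It has zero volume, since each hit contracts volume by $\lambda^2+O(\epsilon^2)$. Rays from $\mathcal U$ stay within $O(\epsilon^2)$ of $\Gamma$, so their odd hits alternate between the caps. This proves the first two properties.

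*Step 3: the sign of the stretching.* Along these rays $1/a_n=\lambda+O(\epsilon^2)$, $\ D_n=1+O(\epsilon^2)$ and $E_n=O(\epsilon^2)$. Motion along $\Gamma$ is neutral at leading order, so we need the next order. From (4a) and $D=R\,(1-\lambda\theta^2/2+O(\theta^4))$,
$$E_n=F_n\sin\phi_n+\tfrac12(1-\lambda)\big(\lambda\theta_n^2-\theta_{n+1}^2\big)+O(\epsilon^4).$$
To leading order, $|\theta_n|/\epsilon=|\tfrac12(Y_n-Y_{n-1})-\operatorname{sgn}(Y_n)(|Y_n|-1)_+|$. On $\Gamma$ this equals $2\lambda/(1+\lambda^2)$ for odd $n$ and $2/(1+\lambda^2)$ for even $n$. The term $F_n\sin\phi_n=(\eta_{n+1}-\eta_n)p_n$ contributes only on the two flights between caps, where it equals $\epsilon^2(2+A+B\mp2\xi)$. Over four successive hits,
$$\sum E_n=\epsilon^2\Big[4+\frac{8\lambda}{1+\lambda^2}-\frac{4(1-\lambda)^2}{1+\lambda^2}\Big]+O(\epsilon^4)=\frac{16\lambda}{1+\lambda^2}\,\epsilon^2+O(\epsilon^4).\tag{10}$$
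This is positive and, to leading order, independent of $\xi$.

*Step 4: the Lyapunov exponent.* We use an invariant cone of wavefronts, as in [1,2]. Put $r_n=V_n/J_{n-1}$ and start with $r=1/2$. By (7), on a cap and on a straight wall respectively,
$$r_{n+1}=\frac{r_n}{a_n+(1+a_n)r_n/D_n}+E_n,\qquad r_{n+1}=a_nr_n+(1+a_n)D_n+E_n .$$
Straight-wall hits are never consecutive. Induction gives $-C\epsilon^2\le r_n\le C$, with $r_n\le1$ at each straight-wall hit. At a cap hit, $|r_{n+1}|\le\lambda_1|r_n|+C\epsilon^2$ for a fixed $\lambda_1<1$. If $f$ of the first $M$ hits are on straight walls, then
$$\sum_{n<M}|r_n|\le C(1+f+M\epsilon^2).$$

Measure the variation by $Q_n=|J_{n-1}|(1+r_n/u)$. Using $1+\lambda+\lambda/u=1/u$ in (7), we find on a cap and on a straight wall respectively
$$\frac{Q_{n+1}}{Q_n}=1+\frac{E_n}u+O(\epsilon^2|r_n|),\qquad \frac{Q_{n+1}}{Q_n}=1+\frac{4\lambda/(1-\lambda)+O(\epsilon^2)}{1+r_n/u}.$$
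The second ratio exceeds some $e^{c_0}>1$. Summing logarithms and using (10),
$$\log\frac{Q_M}{Q_0}\ge(c_0-C\epsilon^2)f+\Big[\frac{4\lambda\,\epsilon^2}{u(1+\lambda^2)}-C\epsilon^4\Big]M-C\ \ge\ c\,l^2M-C .$$
For a hit exactly on a seam, this holds for either one-sided derivative.

*Step 5: itineraries.* Take a wavefront in $\mathcal U$ along which $r=1/2$. On any sub-arc with a fixed itinerary before hit $n$, the derivative of $y_n$ is comparable to $W_n=J_{n-1}(D_n+r_n)$, and hence in size to $Q_n$. So $y_n$ is strictly monotone there, and by induction each itinerary occupies an interval. Since $y_n$ is bounded, Step 4 shows that an itinerary of length $n$ occupies an interval of length $O(e^{-cl^2n})$. Both claims follow. ∎

The hypotheses of (b) hold on an open set of basins, for instance $w=2.4$, $\tau=1$, $\mu=1.25$ with $l$ small. The planar attractors are present in these basins too, and coexist with the chaotic one. For the cross-section $w=2\sqrt2$, $\tau=1$ used in [14], condition (6) happens to hold exactly when $\mu<3\pi/8$. That study therefore never entered the regime of (b).

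The remaining results rest on a single passage through a seam. Drop the error in (8) and measure $y$ from the seam, with the cap at $y>0$. The quantity $I_n=(y_n-\lambda y_{n-1})/(1-\lambda)$ is the limit that the ray would reach if the straight walls continued. It is unchanged by straight-wall hits and drops by $2(1+\lambda)y_n/(1-\lambda)$ at a cap hit.

A ray heading for $I=\Delta>0$ first hits the cap at $y_n=\Delta(1-\sigma)$, with $\lambda\le\sigma<1$. Then
$$y_{n+1}=\Delta\,[(2+\lambda)\sigma-1-2\lambda],\qquad y_{n+2}=-(1+\lambda)|y_{n+1}|-\lambda y_n .$$
So hit $n+2$ is back in the channel and moving away from the seam, with a margin uniform in $\sigma$. The new limit is $-\Delta\,\Pi(\sigma)$, where
$$\Pi(\sigma)=\frac{2(1+\lambda)}{1-\lambda}\Big[1-\sigma+\big((2+\lambda)\sigma-1-2\lambda\big)_+\Big]-1 .\tag{11}$$
This profile is V-shaped. It equals $1+2\lambda$ at both ends and has minimum $\lambda/(2+\lambda)$.

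**Theorem 3 (chaotic scattering).** *There is $\mu_0<\pi/2$ with the following property. Let $\mu>\mu_0$, assume (6), and let $l$ be sufficiently small. Launch rays from a point where the simple attractor in $y=0$ meets the surface. Then there are uncountably many launching angles $\phi_0$ whose rays are never trapped, and in every neighborhood of which $y_\infty$ takes every value in $[-l/2,l/2]$.*

*Proof.* We build a topological horseshoe in the sense of [18], in the units of Theorem 2(b). For a ray travelling along the channel, continue the straight walls past the seam ahead of it. Let $\Delta$ be the overshoot of its limit beyond that seam. Let $\nu$ be the hit number at which it crosses the seam, with positions interpolated linearly. Both depend continuously on $\phi_0$. Call a closed interval of $\phi_0$ a *tooth* if, on some passage, $2\le\Delta\le3$ throughout and $\nu$ runs from one integer to the next while staying between them.

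Take a tooth at the upper seam. As $\epsilon\to0$, the parameter $\sigma$ sweeps $[\lambda,1]$ up to $o(1)$, and the new limit is $1-\Delta\Pi(\sigma)+o(1)$. For $\lambda>3/4$ we have
$$1-\frac{3\lambda}{2+\lambda}>0,\qquad 1-2(1+2\lambda)<-4 .$$
So the new limit takes every value in $[-4,0]$. Values in $[-1,0]$ are attained by trapped rays.

There is also a subinterval on which the overshoot $\Delta'$ at the lower seam runs from 2 to 3, staying between these values. On it, hit $n+2$ lies at $Y=1+O(1-\lambda)$, so the next crossing has
$$\nu=n+\frac{\log\big[(\Delta'+2+O(1-\lambda))/\Delta'\big]}{\log(1/\lambda)}+O(1).$$
The numerator changes by $\log(6/5)+O(1-\lambda)$ between the ends. For $\lambda$ close to one, $\nu$ therefore changes by more than five. Hence the tooth contains two disjoint teeth at the lower seam. The launched rays contain a first tooth by the same argument, with $\Delta'+1$ in place of $\Delta'+2$.

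Each infinite sequence of binary choices gives nested teeth, and the rays in their intersection pass from seam to seam forever. These uncountably many intersections are disjoint intervals, so all but countably many are single points. Every neighborhood of such a point contains a tooth at each seam, and on these $y_\infty$ covers both halves of the channel. ∎

The same passage explains the self-similar patterns, with no restriction on the channel length.

**Theorem 4 (self-similarity).** *Assume (6). Suppose that the ray launched at $\phi_0=\phi_*$ avoids rims, seams and grazing, eventually hits only the straight walls, and is trapped at $y_\infty=l/2$. Let $\Delta(\phi_0)$ be the overshoot defined above, and assume $\Delta'(\phi_*)\ne0$. Then, for some $b>0$,*
$$y_\infty=\frac l2-\Delta\,\Big[\Pi\Big(\frac{b\lambda^n}{\Delta}\Big)+o(1)\Big]\qquad\text{as }\Delta\downarrow0,$$
*where $n$ is defined by $b\lambda^n<\Delta\le b\lambda^{n-1}$. For small $\Delta\le0$, $\ y_\infty=l/2+\Delta$. The widths and the heights of successive peaks both scale by*
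$$\delta_\infty=\frac1\lambda=\frac{\tan\mu+1}{\tan\mu-1}.\tag{12}$$

*Proof.* Between straight walls, $|\tan(\theta_{n+1}/2)|=\lambda|\tan(\theta_n/2)|$ exactly, and $R_n\to\rho$ geometrically by (5). The derivatives of $\theta_n$ and $R_n$ with respect to $\phi_0$ decay geometrically as well. Summing $L_np_n$ shows that $\Delta$ is continuously differentiable and that, uniformly near $\phi_*$,
$$y_n=l/2+\Delta-b(\phi_0)\lambda^n(1+o(1)),$$
with $b(\phi_0)$ continuous and positive. Put $b=b(\phi_*)$.

If $\Delta\le0$, the ray never crosses the seam. If $\Delta\downarrow0$, it crosses at a hit number tending to infinity, with angles $O(\Delta)$ and $R-\rho=o(1)$. The errors in (8) during the passage are then $o(\Delta)$, and so is their sum over the later straight-wall hits. The passage map is Lipschitz and $\Pi(\lambda)=\Pi(1)$, so (11) gives the stated formula uniformly. Since $\Delta'(\phi_*)\ne0$, widths in $\phi_0$ scale as widths in $\Delta$. ∎

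Peak heights are thus asymptotically proportional to peak widths, which accounts for the unit regression slopes reported in [14]. At the angle $\mu=0.318\pi$ used there, (12) gives $\delta_\infty\approx4.61$.

*Conclusion.*— Does focusing always end the chaos of IW rays in a stadium? It does for almost every ray in the mildly sloping basins of Theorem 1, but not in general. In short channels with a simple attractor the change occurs at $\mu=3\pi/8$, where a swing past the cross-channel direction first sustains itself. In steeper basins an open set of rays keeps sharpening in wavelength while its path is stretched by the caps and folded at the seams.

Several questions remain open. We have not made the admissible channel lengths in Theorems 2 and 3 explicit, nor constructed a physical invariant measure on the chaotic attractor. Cross-sections whose attractors include defocusing hits, such as the steep cases simulated in [14], are not covered. Since the mechanism uses only the reflection law, it should also be sought for inertial waves and in other hyperbolic media.

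[1] L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[2] M. Wojtkowski, Commun. Math. Phys. **105**, 391 (1986).

[3] P. Gaspard and S. A. Rice, J. Chem. Phys. **90**, 2225 (1989).

[4] L. R. M. Maas and F.-P. A. Lam, J. Fluid Mech. **300**, 1 (1995).

[5] M. Lenci, C. Bonanno, and G. Cristadoro, arXiv:2102.01654.

[6] S. Dyatlov, J. Wang, and M. Zworski, Anal. PDE **18**, 1 (2025).

[7] A. M. M. Manders and L. R. M. Maas, Fluid Dyn. Res. **35**, 1 (2004).

[8] G. Pillet, L. R. M. Maas, and T. Dauxois, arXiv:1911.00939.

[9] B. Favier and S. Le Dizès, J. Fluid Mech. **980**, A6 (2024).

[10] N. Bratspiess, L. R. M. Maas, and E. Heifetz, arXiv:2510.07218.

[11] A. Arroyo, R. Markarian, and D. P. Sanders, arXiv:0902.1563.

[12] G. Del Magno, J. Lopes Dias, P. Duarte, J. P. Gaivão, and D. Pinheiro, arXiv:1112.1753.

[13] O. Bernardi, A. Florio, and M. Leguil, arXiv:2311.07342.

[14] N. Bratspiess, L. R. M. Maas, and E. Heifetz, Phys. Rev. E **112**, 024205 (2025); arXiv:2504.03696.

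[15] R. de la Llave and N. P. Petrov, Phys. Rev. E **59**, 6637 (1999).

[16] B. Khesin and S. Tabachnikov, arXiv:0910.0375.

[17] R. Lozi, J. Phys. Colloques **39**, C5-9 (1978).

[18] J. Kennedy and J. A. Yorke, Trans. Am. Math. Soc. **353**, 2513 (2001).
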